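\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\divg}{\operatorname{div}_g}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ov}{\overline}
\newcommand{\vt}{\vartheta}
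\allowdisplaybreaks[2]
\title[Non-Sasakian Einstein contact metrics]{Non-Sasakian Einstein contact metrics\\ with integrable CR structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Compact Einstein contact metric manifolds of dimension $2n+1\ge5$ with integrable CR structure are known to be Sasakian. We show that compactness can be replaced by the condition that the bottom of the spectrum be less than $4n$, with no completeness assumption, and that $4n$ is optimal for every $n$. In dimensions $5$ and $7$ we remove all global assumptions: the non-Sasakian structures are, locally, exactly those given by an explicit construction over a Ricci-flat K\"ahler manifold. In higher dimensions the same classification holds when the bottom of the spectrum is less than $8n$, or when the square of the torsion has a simple eigenvalue on the complex contact distribution.
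\end{abstract}
\maketitle

\section{Introduction}

A contact metric structure $(\phi,\xi,\eta,g)$ is Sasakian exactly when two conditions hold: the tensor $h=\frac12\mathcal L_\xi\phi$ vanishes, and the almost CR structure on $\HH=\ker\eta$ is integrable. On a compact Einstein manifold the first condition implies the second, by a theorem of Boyer and Galicki \cite{BG} (see also \cite{ADM}). Cappelletti-Montano \cite{CM} recently proved the converse implication for compact Einstein manifolds of dimension $2n+1\ge5$. He also exhibited, for each $n\ge2$, a non-Sasakian Einstein structure on $\R^{2n+1}$ with integrable CR structure. This leaves two questions: how much of the compactness assumption is needed, and what are the exceptions when it is dropped?

We answer the first question in terms of the bottom of the spectrum,
\[
 \Lambda(M)=\inf\Bigl\{\frac{\int_M|\dd v|^2}{\int_Mv^2}\ :\ 0\ne v\in C^\infty_c(M)\Bigr\}.
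\]
This number is defined for every Riemannian manifold, complete or not, and it is zero when $M$ is compact.

\begin{theorem}\label{thm:gap}
Let $M^{2n+1}$, $n\ge2$, be an Einstein contact metric manifold with integrable CR structure. Then
\[
 \Lambda(M)\ge 2n\,\rank h .
\]
In particular, if $\Lambda(M)<4n$, the structure is Sasakian. For every $n\ge2$ there is a non-Sasakian example of finite volume with $\Lambda(M)=4n$.
\end{theorem}

For the second question we need a family of models. Let $(N,g_N,\Omega_N)$ be a Ricci-flat K\"ahler manifold of complex dimension $n-1$. Let $P\to N$ be a principal circle or $\R$-bundle with a connection form $\eta_0$ such that $\dd\eta_0=2\Omega_N$; locally this always exists. Let $u$ be the coordinate on $\C$, and put
\begin{equation}\label{eq:wf}
 w=n|u|^2+\im(u^2),\qquad f=\Bigl(1+\frac{w}{2n-2}\Bigr)^{1/(n+1)}.
\end{equation}
Then $w\ge0$, and $(f-1)/w$ extends smoothly across $u=0$. On $M(N)=\C\times P$ define a real $1$-form $\eta$, a complex $1$-form $\vt$ and a metric $g$ by
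\begin{gather}
 f\eta=\eta_0+\frac{f-1}{w}\im(\bar u\,\dd u),\label{eq:model-eta}\\
 \dd u=(niu-\bar u)\,\eta+\Bigl(2n+\frac{n+1}2|u|^2\Bigr)\vt+\Bigl(\frac{n+1}2u^2-2i\Bigr)\bar\vt,\label{eq:du}\\
 g=\eta^2+2(\re\vt)^2+2(\im\vt)^2+f^{-1}g_N.\label{eq:model-g}
\end{gather}
The almost CR structure is the one for which $\vt$ and the $(1,0)$-forms of $N$ are of type $(1,0)$. We shall see that $M(N)$ is a contact metric manifold with integrable CR structure, with $\Ric_g=2(n-1)g$ and $\rank h=2$. For $N=\C^{n-1}$ and $u=-p+iq$ it is the example of \cite[Section~5]{CM}.

\begin{theorem}\label{thm:low}
An Einstein contact metric manifold of dimension $5$ or $7$ with integrable CR structure is either Sasakian or locally isomorphic to $M(N)$ for a Ricci-flat K\"ahler manifold $N$. In dimension $5$ the example of \cite{CM} is, locally, the only non-Sasakian one.
\end{theorem}

In particular, in these dimensions there are no Ricci-flat or negative Einstein examples, even locally. Theorem~\ref{thm:low} follows from a criterion valid in all dimensions.

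\begin{theorem}\label{thm:local}
Let $M^{2n+1}$, $n\ge2$, be a non-Sasakian Einstein contact metric manifold with integrable CR structure. The following are equivalent:
\begin{enumerate}
\item[(i)] $h^2|_{\HH}$ has an eigenvalue, possibly zero, of real multiplicity $2$;
\item[(ii)] the distribution $h(TM)\oplus\R\xi$ is involutive;
\item[(iii)] $\rank h=2$;
\item[(iv)] $M$ is locally isomorphic to $M(N)$ for a Ricci-flat K\"ahler manifold $N$.
\end{enumerate}
They hold whenever $n\le3$ or $\Lambda(M)<8n$.
\end{theorem}

We do not know whether these conditions always hold when $n\ge4$; see Section~\ref{sec:remarks}.

Our starting point is the local theory of \cite{CM}, in particular the constancy of the eigenvalues of $h$. The idea of producing a vector field with divergence of one sign from the second fundamental form of $\ker h\cap\HH$ is also due to \cite{CM}. The field used there is quadratic in that form. In Section~\ref{sec:div} we find one that is linear in it, so that its divergence controls its squared length, and this gives the spectral bound.

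The classification needs a different argument, given in Section~\ref{sec:line}. In the directions of type $(1,0)$ the Tanaka--Webster connection is projectively flat. After complexification, a simple eigenvalue of the torsion yields a family of plane curves, all projections of a single curve and all solving differential equations of the same type. A Liouville argument on a Grassmannian shows that such a family is rigid. In Section~\ref{sec:rank} this rigidity determines the rank of $h$, and in Section~\ref{sec:models} we integrate the resulting structure equations.

Manifolds are connected and have no boundary.

\section{Preliminaries}\label{sec:prelim}

We keep the conventions of \cite{CM}: $\dd\eta(X,Y)=2g(X,\phi Y)$, $J=-\phi$, $\tau=Jh$ and $H=\tau^2=h^2$. The CR structure is always assumed integrable, and $D$ is the Tanaka--Webster connection.

Let $Z_1,\dots,Z_n$ be a local unitary frame of $\HH^{1,0}$, let $Z_{\bar\alpha}=\ov{Z_\alpha}$, and let $(\eta,\theta^\alpha,\theta^{\bar\alpha})$ be dual to $(\xi,Z_\alpha,Z_{\bar\alpha})$. Write $DZ_\beta=\omega_\beta^\alpha Z_\alpha$, $A_{\alpha\beta}=g(\tau Z_\alpha,Z_\beta)$ and $\tau^\alpha=A_{\bar\alpha\bar\beta}\theta^{\bar\beta}$. Repeated indices are summed unless declared fixed. A comma denotes covariant differentiation, with the index $0$ standing for $\xi$. We have
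\begin{equation}\label{eq:structure}
 \dd\eta=2i\theta^\alpha\wedge\theta^{\bar\alpha},\qquad
 \dd\theta^\alpha=\theta^\beta\wedge\omega_\beta^\alpha+\eta\wedge\tau^\alpha,\qquad
 \ov{\omega_\beta^\alpha}=-\omega_\alpha^\beta,
\end{equation}
and these equations determine $\omega_\beta^\alpha$ and $A_{\alpha\beta}$. Note that
\begin{equation}\label{eq:read}
 \dd\theta^\alpha(Z_\beta,Z_{\bar\gamma})=-\ov{\omega_\alpha^\beta(Z_\gamma)},\qquad
 \dd\theta^\alpha(\xi,Z_{\bar\beta})=A_{\bar\alpha\bar\beta}.
\end{equation}
In our normalization, the formula of Webster and Lee \cite{We,Lee} for the curvature forms $\Pi_\beta^\alpha=\dd\omega_\beta^\alpha-\omega_\beta^\gamma\wedge\omega_\gamma^\alpha$ is
\begin{equation}\label{eq:curv}
 \Pi_\beta^\alpha=R_{\beta\bar\alpha\gamma\bar\delta}\theta^\gamma\wedge\theta^{\bar\delta}
 +\bigl(A_{\beta\gamma,\bar\alpha}\theta^\gamma-A_{\bar\alpha\bar\gamma,\beta}\theta^{\bar\gamma}\bigr)\wedge\eta
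 +2i\bigl(\theta^{\bar\beta}\wedge\tau^\alpha-\tau^{\bar\beta}\wedge\theta^\alpha\bigr).
\end{equation}
Here $R$ has the symmetries of a K\"ahler curvature tensor. Moreover, $A_{\alpha\beta,\gamma}$ is totally symmetric.

The Riemannian Ricci tensor is computed in the proof of \cite[Lemma~2.3]{CM}. For $X,Y\in\HH$,
\begin{gather*}
 \Ric_g(\xi,\xi)=2n-\tr H,\qquad \Ric_g(Z_\alpha,\xi)=A_{\alpha\beta,\bar\beta},\\
 \Ric_g(X,Y)=K_0(X,Y)-2g(X,Y)-g\bigl((D_\xi\tau+2nJ\tau)X,Y\bigr),
\end{gather*}
where $K_0$ is the $J$-invariant symmetric form with $K_0(Z_\gamma,Z_{\bar\delta})=R_{\alpha\bar\alpha\gamma\bar\delta}$. Hence $\Ric_g=\lambda g$ if and only if
\begin{equation}\label{eq:einstein}
\begin{gathered}
 A_{\alpha\beta,0}=2niA_{\alpha\beta},\qquad A_{\alpha\beta,\bar\beta}=0,\\
 \dd\omega_\alpha^\alpha=-i\bigl(\tfrac\lambda2+1\bigr)\dd\eta,\qquad
 A_{\alpha\beta}A_{\bar\alpha\bar\beta}=n-\tfrac\lambda2 .
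\end{gathered}
\end{equation}
We use two further local results, namely Theorem~1.2 and Lemma~3.3 of \cite{CM}. The second is stated here in complex form.

\begin{proposition}[\cite{CM}]\label{prop:CM}
If $g$ is Einstein and $n\ge2$, the eigenvalues of $h$ and their multiplicities are constant. Moreover, for $X,Z\in\HH^{1,0}$ and $Y\in\HH^{0,1}$,
\[
 g\bigl((D_{HZ}H)X,Y\bigr)=g\bigl((D_ZH)X,HY\bigr).
\]
\end{proposition}

Assume that $g$ is Einstein and $n\ge2$. Then $g$ is real-analytic in harmonic coordinates \cite{DK}. Tracing the integrability condition
\[
 (\nabla_X\phi)Y=g(X+hX,Y)\xi-\eta(Y)(X+hX)
\]
gives $\delta\dd\eta=4n\eta$, and $\delta\eta=0$ on every contact metric manifold. Thus $\eta$ is an eigenform of the Hodge Laplacian, and the whole structure is real-analytic.

By Proposition~\ref{prop:CM} we may choose analytic unitary frames, called \emph{adapted}, in which $(A_{\alpha\beta})$ is diagonal with constant entries $\sigma_\alpha\ge0$. In such a frame, for fixed $\alpha,\beta,\gamma$,
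\begin{gather}
 DA_{\alpha\beta}=-\sigma_\beta\omega_\alpha^\beta-\sigma_\alpha\omega_\beta^\alpha,\label{eq:DA}\\
 \omega_\alpha^\beta(Z_\gamma)=0\quad\text{unless }\sigma_\beta\in\{\sigma_\alpha,\sigma_\gamma\}.\label{eq:block}
\end{gather}
Indeed, the identity in Proposition~\ref{prop:CM} says that $(\sigma_\gamma^2-\sigma_\beta^2)(\sigma_\alpha^2-\sigma_\beta^2)\omega_\alpha^\beta(Z_\gamma)=0$. The conjugate of $A_{\alpha\beta,\bar\beta}=0$ reads $\sum_\beta(\sigma_\beta\omega_\beta^\alpha+\sigma_\alpha\omega_\alpha^\beta)(Z_\beta)=0$. By \eqref{eq:block} we may replace $\sigma_\beta$ by $\sigma_\alpha$ here, and so
\begin{equation}\label{eq:trace}
 \sum_\beta\bigl(\omega_\beta^\alpha(Z_\beta)+\omega_\alpha^\beta(Z_\beta)\bigr)=0\qquad\text{if }\sigma_\alpha>0.
\end{equation}

\section{A divergence identity and the bottom of the spectrum}\label{sec:div}

In this section $\Ric_g=\lambda g$, $n\ge2$, $\rank h=2r>0$ and $k=n-r$. We use an adapted frame, with $\sigma_a>0$ for the indices $a,b,c\le r$ and $\sigma_j=0$ for the indices $j,l>r$. By \eqref{eq:block} and $A_{aj,0}=0$ we can write
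\begin{equation}\label{eq:BL}
 \omega_j^a=B^a_{jb}\theta^b+L^a_{j\bar l}\theta^{\bar l},
\end{equation}
where $B^a_{jb}=0$ unless $\sigma_a=\sigma_b$. Since $A_{aj,b}=-\sigma_aB^a_{jb}$ is symmetric in $a,b$, we have $B^a_{jb}=B^b_{ja}$. Put
\[
 \ell^a=L^a_{j\bar j},\qquad \kappa_j=B^a_{ja},\qquad
 \chi=\ov{\ell^a}\,\theta^a,\qquad \kappa=\kappa_j\theta^j,\qquad \psi=\omega_a^a .
\]
We write $|L|^2$ and $|\ell|^2$ for the sums of the squared moduli of the components.

\begin{lemma}\label{lem:psi}
One has $\psi=-nri\,\eta+\frac12(\chi-\bar\chi)+\frac12(\kappa-\bar\kappa)$.
\end{lemma}

\begin{proof}
Fix $a$. By \eqref{eq:DA}, $DA_{aa}=-2\sigma_a\omega_a^a$, and hence $\omega_a^a(\xi)=-ni$. From $A_{aa,\gamma}=A_{a\gamma,a}$ and \eqref{eq:block} we get
\[
 2\omega_a^a(Z_\gamma)=\omega_a^\gamma(Z_a)+\omega_\gamma^a(Z_a).
\]
Now sum over $a$. For $\gamma=j$ the result is $2\psi(Z_j)=\kappa_j$. For $\gamma=c$, equation \eqref{eq:trace} gives $2\psi(Z_c)=-\omega_j^c(Z_j)-\omega_c^j(Z_j)=\ov{\ell^c}$. Since $\psi$ is purely imaginary, this determines it.
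\end{proof}

Let $D^0$ be the connection with forms $\omega_a^b$ and $\omega_j^l$, and denote its derivatives by a semicolon. From \eqref{eq:structure} and \eqref{eq:BL},
\begin{align}
 \Pi_j^a&=D^0B^a_{jb}\wedge\theta^b+D^0L^a_{j\bar l}\wedge\theta^{\bar l}
 +B^a_{jb}\bigl(\theta^l\wedge\omega_l^b+\eta\wedge\tau^b\bigr)-L^a_{j\bar l}\,\theta^{\bar b}\wedge\omega_l^b,\label{eq:codazzi}\\
 \Pi_c^c&=\dd\psi+\ov{\omega_l^c}\wedge\omega_l^c.\label{eq:gauss}
\end{align}
Evaluate \eqref{eq:codazzi} on $(Z_a,Z_{\bar j})$ and use the symmetries of $R$. For fixed $a$ this gives
\begin{equation}\label{eq:mixed}
 R_{j\bar ja\bar a}=\ell^a_{;a}-B^a_{ja;\bar j}.
\end{equation}
By Lemma~\ref{lem:psi}, for fixed $\gamma$,
\[
 \dd\psi(Z_\gamma,Z_{\bar\gamma})=2nr+\re\bigl((\dd\chi+\dd\kappa)(Z_\gamma,Z_{\bar\gamma})\bigr).
\]
Using \eqref{eq:structure} and \eqref{eq:BL} we obtain
\begin{align}
 \dd\psi(Z_a,Z_{\bar a})&=2nr-\re\ell^a_{;a}-\re\bigl(\kappa_j\ov{B^a_{ja}}\bigr)\qquad(a\text{ fixed}),\label{eq:dpsiE}\\
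 \dd\psi(Z_j,Z_{\bar j})&=2nrk+|\ell|^2-\re\kappa_{j;\bar j}.\label{eq:dpsiK}
\end{align}

\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] If $\lambda+2=2nr$, then $r=1$, $\sigma_1=1$ and $\lambda=2n-2$.
\item[(b)] Suppose that there is an index $a$ such that $B^a_{jb}=0$ for all $j,b$ on some nonempty open set. Then $\lambda+2=2nr$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:einstein}, $0<\sum_a\sigma_a^2=n+1-nr$. As $n\ge2$, this forces $r=1$, and the rest follows.

(b) Keep $a$ fixed. The $a$-th row and column of each matrix $B_j$ vanish, so $B^a_{ja;\bar j}=0$, and the quadratic term of \eqref{eq:gauss} vanishes on $(Z_a,Z_{\bar a})$. Therefore \eqref{eq:einstein}, \eqref{eq:mixed} and \eqref{eq:dpsiE} give
\[
 \lambda+2=R_{c\bar ca\bar a}+R_{j\bar ja\bar a}=2nr-\re\ell^a_{;a}+\ell^a_{;a}.
\]
Taking real parts proves the claim.
\end{proof}

If $k=0$, the hypothesis of (b) is empty and (a) gives a contradiction. So $k\ge1$, which recovers \cite[Proposition~4.2]{CM}.

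The real vector field $W=\ell^aZ_a+\ov{\ell^a}Z_{\bar a}$ does not depend on the frame, because $\ell^aZ_a$ is the trace of the second fundamental form of $\ker h\cap\HH^{1,0}$.

\begin{proposition}\label{prop:div}
The vector field $W$ satisfies
\begin{equation}\label{eq:div}
 \divg W=4nrk+2|L|^2\ \ge\ 4nrk+\frac1k|W|^2 .
\end{equation}
Consequently $\Lambda(M)\ge4nr$.
\end{proposition}

\begin{proof}
By \eqref{eq:gauss} and \eqref{eq:dpsiK},
\[
 R_{a\bar aj\bar j}=2nrk+|\ell|^2+|L|^2-\re\kappa_{j;\bar j}.
\]
By \eqref{eq:mixed}, the same sum equals $\ell^a_{;a}-\kappa_{j;\bar j}$. Hence
\begin{equation}\label{eq:divell}
 \re\ell^a_{;a}=2nrk+|\ell|^2+|L|^2.
\end{equation}
The divergence of a horizontal field is the horizontal trace of its $D$-derivative, so
\[
 \divg W=2\re\bigl(\ell^a_{;a}+\ell^a\omega_a^j(Z_j)\bigr)=2\bigl(\re\ell^a_{;a}-|\ell|^2\bigr).
\]
Together with $|W|^2=2|\ell|^2\le2k|L|^2$, this proves \eqref{eq:div}.

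We conclude by the usual vector field form of Barta's argument (see, e.g., \cite{BM}). For $v\in C_c^\infty(M)$,
\[
 \int_Mv^2\Bigl(4nrk+\frac{|W|^2}k\Bigr)\le-2\int_Mv\,\dd v(W)\le\int_M\Bigl(\frac{v^2|W|^2}k+k|\dd v|^2\Bigr).
\]
Thus $4nr\int_Mv^2\le\int_M|\dd v|^2$.
\end{proof}

\section{Rigidity of eigenlines of the torsion}\label{sec:line}

We begin with a lemma on plane curves. Let $\UU$ be a finite-dimensional space of holomorphic functions on a disc, and let $d\ge0$ be an integer. For a $2$-dimensional subspace $U\subset\UU$ with basis $x,y$, put
\[
 \Delta=xy'-yx',\qquad \Xi=x'y''-y'x'',\qquad q_U=\Xi/\Delta .
\]
The Wronskian $\Delta$ is not identically zero, and the meromorphic function $q_U$ depends only on $U$. Call $U$ \emph{admissible} if
\begin{equation}\label{eq:ode}
 \Delta^{d+3}=\Xi\cdot p(x',y')
\end{equation}
for some homogeneous polynomial $p$ of degree $d$ with constant coefficients. This condition does not depend on the basis.

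\begin{lemma}\label{lem:wronskian}
If $U_t$ is a holomorphic family of admissible subspaces, parametrized by a polydisc, then $q_{U_t}$ is independent of $t$.
\end{lemma}

\begin{proof}
We first show that $q_U$ has no poles when $U$ is admissible. Fix a point $s_0$ of the disc. By \eqref{eq:ode}, neither $\Xi$ nor $p$ is zero. So $x',y'$ are linearly independent, and we may choose the basis so that, at $s_0$, $\ord x'=e$ and $\ord y'=e'>e$. Then $\ord\Xi=e+e'-1$. The monomials of degree $d$ in $x',y'$ have distinct orders, so $\ord p(x',y')\le de'$. If $y(s_0)=0$, then $\ord\Delta\ge e'$, and \eqref{eq:ode} gives
\[
 (d+3)e'\le e+e'-1+de',
\]
which is impossible. Hence $y(s_0)\ne0$ and $\ord\Delta=e\le\ord\Xi$, as claimed.

Next, for fixed $s_0$, the numbers $q_U(s_0)$ are bounded as $U$ ranges over all admissible subspaces. To see this, let $U_*$ be any point of the Grassmannian $G$ of $2$-planes in $\UU$. Choose a small circle about $s_0$ on which the Wronskian of $U_*$ has no zero. For $U$ near $U_*$ the functions $q_U$ are uniformly bounded on this circle. If $U$ is admissible, the maximum principle gives the same bound at $s_0$. The claim follows from the compactness of $G$.

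Finally, let $Y\subset G$ be the Zariski closure of $\{U_t\}$. It is irreducible, because the holomorphic functions on a polydisc form an integral domain. In an affine chart of $G$, condition \eqref{eq:ode} is a system of polynomial equations in the coordinates of $U$ and the coefficients of $p$. By Chevalley's theorem the admissible subspaces form a constructible set. Its intersection with $Y$ is Zariski dense in $Y$, so it contains a nonempty Zariski open subset of $Y$.

Given $t_1,t_2$, take any $s_0$ at which the Wronskians of $U_{t_1}$ and $U_{t_2}$ do not vanish. Then $U\mapsto q_U(s_0)$ is a rational function on $Y$, regular at $U_{t_1}$ and $U_{t_2}$, and bounded on a nonempty Zariski open set. A nonconstant rational function takes all but finitely many values on such a set. So this function is constant, and $q_{U_{t_1}}=q_{U_{t_2}}$.
\end{proof}

The next statement does not assume the Einstein condition, since we shall also apply it to an auxiliary structure. In it and in its proof, the indices $j,l$ range over $2,\dots,n$.

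\begin{proposition}\label{prop:line}
Consider a real-analytic contact metric structure with integrable CR structure, $n\ge2$, and a real-analytic unitary frame such that
\begin{enumerate}
\item[(a)] $A_{11}$ is a nonzero constant and $A_{1j}=0$;
\item[(b)] $\dd\theta^1(Z_j,Z_{\bar1})=0$ and $\dd\theta^j(Z_1,Z_{\bar l})=0$;
\item[(c)] $2\,\dd\theta^1(Z_1,Z_{\bar1})+\sum_j\dd\theta^1(Z_j,Z_{\bar j})=0$.
\end{enumerate}
Then $\dd\theta^j(Z_1,Z_{\bar1})=0$ for all $j$.
\end{proposition}

\begin{proof}
By \eqref{eq:read}, hypotheses (b) and (c) say that
\begin{equation}\label{eq:bc}
 \omega_1^j(Z_1)=0,\qquad\omega_j^1(Z_l)=0,\qquad 2\omega_1^1(Z_1)+\omega_1^j(Z_j)=0,
\end{equation}
and we must prove $\omega_j^1(Z_1)=0$.

Fix a point and extend all data holomorphically to a complexification of a neighbourhood of it. The fields $Z_\alpha$ span an involutive holomorphic distribution. We work on its leaf through the given point. There $D$ is a torsion-free holomorphic connection. Put $Q=2iA$. Then $DQ$ is totally symmetric, and by \eqref{eq:curv} the curvature of $D$ is
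\[
 (X,Y,Z)\mapsto Q(Y,Z)X-Q(X,Z)Y.
\]
As in centroaffine geometry \cite{NS}, these two facts say that the connection
\[
 \widehat D_X(Y,z)=\bigl(D_XY+zX,\ Xz-Q(X,Y)\bigr)
\]
on the sum of the tangent bundle and a trivial line bundle is flat. In a parallel trivialization the section $(0,1)$ becomes a map $\Phi$ to $\C^{n+1}$. The vector $\Phi$ and its $n$ first derivatives form a basis, and
\[
 XY\Phi=(D_XY)\Phi-Q(X,Y)\Phi .
\]

By \eqref{eq:bc}, the distributions $\spn\{Z_1\}$ and $\spn\{Z_j\}$ are totally geodesic, and hence involutive. Choose coordinates $(s,t)=(s,t_2,\dots,t_n)$ on a polydisc centred at $0$ in which they are spanned by $\partial_s$ and by the $\partial_j$. Subscripts on $\Phi$, $\mu$ and $q$ will denote partial derivatives. Put $q=Q(\partial_s,\partial_s)\neq0$. Since $Q(\partial_s,\partial_j)=0$, there are functions $\Gamma,\Gamma_j^l,\beta_j$ with
\begin{equation}\label{eq:Phi}
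 \Phi_{ss}=\Gamma\Phi_s-q\Phi,\qquad
 \Phi_{sj}=\beta_j\Phi_s+\Gamma_j^l\Phi_l,\qquad
 \Phi_{jl}\in\spn\{\Phi,\Phi_2,\dots,\Phi_n\}.
\end{equation}
Our goal is $\beta_j=0$. By (a), $Z_1$ is a constant multiple of $q^{-1/2}\partial_s$. Thus the last equation of \eqref{eq:bc} becomes
\begin{equation}\label{eq:logq}
 q_s/q-2\Gamma=\Gamma_j^j .
\end{equation}

Let $\mu$ be the covector defined by $\mu(\Phi)=1$ and $\mu(\Phi_s)=\mu(\Phi_j)=0$. By \eqref{eq:Phi},
\[
 \mu_s(\Phi)=\mu_s(\Phi_j)=0,\qquad\mu_s(\Phi_s)=q,\qquad\mu_j(\Phi)=\mu_j(\Phi_s)=0.
\]
Differentiating once more, we find
\begin{gather*}
 \mu_{sj}(\Phi)=-\mu_s(\Phi_j)=0,\qquad\mu_{sj}(\Phi_l)=-\mu_s(\Phi_{jl})=0,\\
 \mu_{sj}(\Phi_s)=-\mu_j(\Phi_{ss})=0.
\end{gather*}
Therefore
\begin{equation}\label{eq:musj}
 \mu_{sj}=0,\qquad q_j=\mu_s(\Phi_{sj})=\beta_jq .
\end{equation}

By the first equation of \eqref{eq:Phi}, the plane spanned by $\Phi,\Phi_s$ does not depend on $s$. It has the basis $v_0(t)=\Phi(0,t)$, $v_1(t)=\Phi_s(0,t)$. Write $\Phi=z_0v_0+z_1v_1$, and consider the functions $x=\mu(v_0)$ and $y=\mu(v_1)$ of $s$, with $t$ as a parameter. Since $\mu_{sj}=0$, they belong to the space $\UU$ spanned by the constants and the components of $\mu(s,0)$. This space is finite-dimensional and does not depend on $t$. With a prime denoting $\partial_s$,
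\[
 \begin{pmatrix}x&y\\x'&y'\end{pmatrix}\begin{pmatrix}z_0&z_0'\\z_1&z_1'\end{pmatrix}=\begin{pmatrix}1&0\\0&q\end{pmatrix}.
\]
So $\Delta\ne0$, and, putting $\nu=z_0z_1'-z_1z_0'$,
\begin{equation}\label{eq:znu}
 (z_0,z_1)=\frac{(y',-x')}{\Delta},\qquad\nu=\frac{\Xi}{\Delta^2},\qquad q=\Delta\nu=\frac\Xi\Delta .
\end{equation}
Thus $q=q_{U_t}$ for the holomorphic family $U_t=\spn\{x,y\}$.

It remains to check that $U_t$ is admissible with $d=n-1$. Consider the nowhere vanishing function
\[
 E=\det(v_0,v_1,\Phi_2,\dots,\Phi_n).
\]
Modulo $v_0,v_1$ we have $\Phi_j\equiv z_0\partial_jv_0+z_1\partial_jv_1$. Hence $E$ is a homogeneous polynomial of degree $n-1$ in $(z_0,z_1)$, with coefficients depending only on $t$. By \eqref{eq:Phi}, $E'=\Gamma_j^jE$ and $\nu'=\Gamma\nu$. So \eqref{eq:logq} says that $q/(\nu^2E)$ depends only on $t$. Substituting \eqref{eq:znu}, we obtain
\[
 \frac{\Delta^3}{\Xi}=\frac{p_t(x',y')}{\Delta^{n-1}}
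\]
with $p_t$ homogeneous of degree $n-1$. This is \eqref{eq:ode}. Lemma~\ref{lem:wronskian} gives $q_j=0$, and then $\beta_j=0$ by \eqref{eq:musj}.
\end{proof}

\section{The rank of the pseudo-Hermitian torsion}\label{sec:rank}

We return to the assumptions and the notation of Section~\ref{sec:div}.

\begin{proposition}\label{prop:simple}
If one of the numbers $\sigma_1,\dots,\sigma_n$ occurs only once, then $r=1$, $\sigma_1=1$, $\lambda=2n-2$ and $B=0$.
\end{proposition}

\begin{proof}
Suppose first that this number is positive, and label it $\sigma_1$. By \eqref{eq:read}, \eqref{eq:block} and \eqref{eq:trace}, an adapted frame satisfies the hypotheses of Proposition~\ref{prop:line}. Hence $B^1_{j1}=\omega_j^1(Z_1)=0$. For $b\ne1$ we have $B^1_{jb}=0$, because $\sigma_b\ne\sigma_1$. Lemma~\ref{lem:rank} now gives all the assertions.

Suppose next that the number is zero, so that $k=1$. Put $m=\frac\lambda2+1-nr$. It suffices to prove $m=0$, for then $r=1$ by Lemma~\ref{lem:rank}(a), and the first case applies. Assuming $m\ne0$, we shall deform $J$ on $\ker h\cap\HH$ so that this complex line acquires torsion.

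Write $\zeta=\theta^n$. By \eqref{eq:einstein}, the imaginary form $\psi+\omega_n^n+i(\frac\lambda2+1)\eta$ is closed. After multiplying $\zeta$ locally by an analytic function of modulus one, we may assume that this form is zero. Lemma~\ref{lem:psi} and \eqref{eq:BL} then give
\begin{equation}\label{eq:dzeta}
\begin{aligned}
 \dd\zeta&=im\,\eta\wedge\zeta-\re\chi\wedge\zeta+\tfrac12\ov{\kappa_n}\,\zeta\wedge\bar\zeta-\ov{B^a_{nb}}\,\theta^a\wedge\theta^{\bar b},\\
 \dd\theta^a&=\theta^b\wedge\bigl(\omega_b^a-B^a_{nb}\zeta\bigr)+\ell^a\zeta\wedge\bar\zeta+\eta\wedge\tau^a .
\end{aligned}
\end{equation}
Set $\zeta'=\frac14(5\zeta+3\bar\zeta)$. Since $\zeta'\wedge\bar\zeta'=\zeta\wedge\bar\zeta$, the forms $\theta^a,\zeta'$ are a unitary coframe of a new analytic contact metric structure with the same contact form. Its frame is $Z_a,Z'$, where $Z'\wedge\bar Z'=Z_n\wedge Z_{\bar n}$. By \eqref{eq:dzeta} and its conjugate,
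\[
 \dd\zeta'\equiv\tfrac{im}8\,\eta\wedge(17\zeta'-15\bar\zeta')-\re\chi\wedge\zeta'
\]
modulo linear combinations of $\zeta'\wedge\bar\zeta'$ and the $\theta^a\wedge\theta^{\bar b}$. Neither $\dd\zeta'$ nor $\dd\theta^a$ has a component of type $(0,2)$, so the new CR structure is integrable.

We apply Proposition~\ref{prop:line} with $\zeta'$ in the role of $\theta^1$. Hypothesis (a) holds because $\dd\zeta'(\xi,\bar Z')=-15im/8\ne0$ and $\dd\zeta'(\xi,Z_{\bar a})=0$. The same formulas give $\dd\zeta'(Z_a,\bar Z')=0$ and $\dd\theta^a(Z',Z_{\bar b})=0$, which is (b). Finally,
\[
 2\,\dd\zeta(Z_n,Z_{\bar n})+\dd\zeta(Z_a,Z_{\bar a})=\ov{\kappa_n}-\ov{\kappa_n}=0.
\]
This identity also holds for $\bar\zeta$, and hence for $\zeta'$, which is (c). We conclude that $\ell^a=\dd\theta^a(Z',\bar Z')=0$.

Since $k=1$, this means $L=0$. Then \eqref{eq:codazzi} gives $\Pi_n^a(Z_{\bar a},Z_{\bar n})=0$ for each $a$, whereas \eqref{eq:curv} gives the value $-2i\sigma_a\ne0$. This contradiction shows that $m=0$.
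\end{proof}

\begin{proposition}\label{prop:ranktwo}
Suppose that $r=1$, and put $\vt=\theta^1$. Then there is a function $u$ satisfying \eqref{eq:du} such that
\begin{equation}\label{eq:connection}
 \omega_1^1=-ni\,\eta+ik\im(\bar u\vt),\qquad\omega_j^1=u\,\theta^{\bar j}.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:simple}, $B=0$ and $\sigma_1=1$. Regard $L=(L^1_{j\bar l})$ as a $k\times k$ matrix with trace $\ell$. Lemma~\ref{lem:psi}, \eqref{eq:structure} and \eqref{eq:codazzi} reduce to
\begin{gather*}
 \psi=-ni\eta+\tfrac12(\bar\ell\vt-\ell\bar\vt),\qquad
 \Pi_j^1=\bigl(D^0L-L^2\bar\vt\bigr)_{j\bar l}\wedge\theta^{\bar l},\\
 \dd\vt=\eta\wedge(ni\vt+\bar\vt)-\tfrac12\ell\,\vt\wedge\bar\vt+L_{j\bar l}\theta^j\wedge\theta^{\bar l}.
\end{gather*}
In particular, $R_{1\bar1j\bar1}=\Pi_j^1(Z_1,Z_{\bar1})=0$. Hence, by \eqref{eq:curv}, $\Pi_1^1$ vanishes on $(Z_j,Z_1)$ and on $(Z_j,Z_{\bar1})$. By \eqref{eq:gauss} these two values are $\frac12Z_j\bar\ell$ and $-\frac12Z_j\ell$. Therefore
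\[
 \dd\ell=\ell_0\eta+\ell_1\vt+\ell_2\bar\vt
\]
for some functions $\ell_0,\ell_1,\ell_2$.

Evaluate $\Pi_j^1$ on $(\xi,Z_{\bar j})$ and on $(Z_{\bar1},Z_{\bar j})$, sum over $j$, and compare with \eqref{eq:curv}. This gives $\ell_{;0}=-\bar\ell$ and $\ell_{;\bar1}=\tr(L^2)-2ik$. By \eqref{eq:mixed}, $\ell_{;1}$ is real, so it is given by \eqref{eq:divell}. Since $D^0\ell=\dd\ell+\ell\psi$, we obtain
\begin{equation}\label{eq:ells}
 \ell_0=ni\ell-\bar\ell,\quad\ \ell_1=2nk+\tfrac12|\ell|^2+|L|^2,\quad\ \ell_2=\tfrac12\ell^2+\tr(L^2)-2ik .
\end{equation}
As $|\tr(L^2)|\le|L|^2$ and $n>1$, we have $\ell_1>|\ell_2|$.

The identity $\dd(\dd\ell)(Z_j,Z_{\bar l})=0$ reads
\[
 2i\ell_0I+\ell_1L-\ell_2L^*=0.
\]
So the trace-free part $L_\circ$ of $L$ satisfies $\ell_1L_\circ=\ell_2L_\circ^*$. Comparing norms gives $L_\circ=0$. Thus $L=uI$ with $\ell=ku$. This proves \eqref{eq:connection}, and \eqref{eq:ells} becomes \eqref{eq:du}, because $k=n-1$.
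\end{proof}

\section{The models over Ricci-flat K\"ahler manifolds}\label{sec:models}

In this section $k=n-1$ and $c=\frac{n+1}2$. We abbreviate the coefficients of \eqref{eq:du} as
\[
 u_0=niu-\bar u,\qquad u_1=2n+c|u|^2,\qquad u_2=cu^2-2i .
\]
Since $u_1>|u_2|$, equation \eqref{eq:du} determines $\vt$ from $u$ and $\eta$.

\begin{lemma}\label{lem:integrate}
Let a function $u$, a real $1$-form $\eta$ and a complex $1$-form $\vt$ satisfy \eqref{eq:du}, and define $w,f$ by \eqref{eq:wf}. Then
\begin{equation}\label{eq:integrate}
 \dd f=2f\re(\bar u\vt),\qquad
 \dd\Bigl(f\eta-\frac{f-1}w\im(\bar u\,\dd u)\Bigr)=f\bigl(\dd\eta-2i\vt\wedge\bar\vt\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $T=(n+1)(2k+w)$, so that $\dd f/\dd w=f/T$, and put $w_u=\partial w/\partial u=n\bar u-iu$. Expansion gives
\begin{gather*}
 \re(w_uu_0)=0,\qquad w_uu_1+\ov{w_u}\,\bar u_2=T\bar u,\\
 u_1^2-|u_2|^2=2T,\qquad u_0u_1-\bar u_0u_2=iTu .
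\end{gather*}
The first line says that $\dd w=2T\re(\bar u\vt)$, which proves the formula for $\dd f$. The second line says that
\begin{equation}\label{eq:area}
 i\,\dd u\wedge\dd\bar u=2T\bigl(i\vt\wedge\bar\vt+\re(\bar u\vt)\wedge\eta\bigr).
\end{equation}
Since $w$ is a real quadratic form in $u$, Euler's identity gives
\[
 \dd\Bigl(\frac{f-1}w\im(\bar u\,\dd u)\Bigr)=\frac{\dd f}{\dd w}\,i\,\dd u\wedge\dd\bar u=2if\vt\wedge\bar\vt+\dd f\wedge\eta .
\]
The second formula follows.
\end{proof}

\begin{proposition}\label{prop:models}
For every Ricci-flat K\"ahler manifold $N$, $M(N)$ is a contact metric manifold with integrable CR structure and $\Ric_g=2(n-1)g$. The tensor $h$ has rank $2$, its nonzero eigenvalues are $\pm1$, and $h(TM)\oplus\R\xi$ is involutive.
\end{proposition}

\begin{proof}
Let $\zeta^2,\dots,\zeta^n$ be a local unitary coframe of $N$, with $\Omega_N=i\zeta^j\wedge\bar\zeta^j$ and Levi-Civita forms $\tilde\omega_l^j$. Put $\theta^1=\vt$, $\theta^j=f^{-1/2}\zeta^j$ and $\Omega=f^{-1}\Omega_N$. Then $(\eta,\theta^\alpha,\theta^{\bar\alpha})$ is a coframe. By \eqref{eq:model-eta} and \eqref{eq:integrate},
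\[
 \dd\eta=2i\vt\wedge\bar\vt+2\Omega,\qquad
 \dd\theta^j=\theta^l\wedge\tilde\omega_l^j-\re(\bar u\vt)\wedge\theta^j .
\]
In particular, the structure is contact metric. We claim that
\begin{equation}\label{eq:dvt}
 \dd\vt=\eta\wedge(ni\vt+\bar\vt)-\tfrac12ku\,\vt\wedge\bar\vt-iu\,\Omega .
\end{equation}
Differentiating \eqref{eq:du} gives
\[
 u_1\dd\vt+u_2\dd\bar\vt+u_0\dd\eta+\dd u_0\wedge\eta+\dd u_1\wedge\vt+\dd u_2\wedge\bar\vt=0 .
\]
This equation has a unique solution $\dd\vt$, because $u_1>|u_2|$. So it is enough to substitute \eqref{eq:dvt} into its left-hand side. The coefficients of $\Omega$, $\vt\wedge\bar\vt$, $\eta\wedge\vt$ and $\eta\wedge\bar\vt$ are then, in this order,
\begin{gather*}
 -i(uu_1-\bar uu_2)+2u_0,\qquad (c-\tfrac k2)(uu_1-\bar uu_2)+2iu_0,\\
 u_2+\bar u_2-c(u^2+\bar u^2),\qquad 2u_1-2niu_2+2cuu_0 .
\end{gather*}
The first two vanish because $uu_1-\bar uu_2=-2iu_0$ and $c-\frac k2=1$. The last two vanish by the definitions of $u_0,u_1,u_2$. This proves \eqref{eq:dvt}.

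It follows that the CR structure is integrable, and that \eqref{eq:structure} holds with the forms \eqref{eq:connection}, with
\[
 \omega_l^j=\tilde\omega_l^j-i\im(\bar u\vt)\,\delta_l^j,
\]
and with $A_{11}=1$ as the only nonzero component of $A$. This gives the eigenvalues of $h$. The distribution $h(TM)\oplus\R\xi$ is tangent to the fibres of $M(N)\to N$, so it is involutive.

By \eqref{eq:DA}, $DA_{11}=-2\omega_1^1$, $DA_{1j}=-u\theta^{\bar j}$ and $DA_{jl}=0$. Hence $A_{\alpha\beta,0}=2niA_{\alpha\beta}$, $A_{1\beta,\bar\beta}=ku-ku=0$ and $A_{j\beta,\bar\beta}=0$. Moreover $\omega_\alpha^\alpha=-ni\eta+\tilde\omega_j^j$, and $\dd\tilde\omega_j^j=0$ because $N$ is Ricci-flat. Thus \eqref{eq:einstein} holds with $\lambda=2n-2$.
\end{proof}

We can now prove the three theorems of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The inequality is trivial if $h=0$, and otherwise it is Proposition~\ref{prop:div}. The rank of $h$ is even. So $\Lambda(M)<4n$ forces $h=0$, and the structure is Sasakian.

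For the last assertion, let $N$ be a flat complex torus and $P$ a circle bundle with $\dd\eta_0=2\Omega_N$, that is, a compact Heisenberg nilmanifold. By \eqref{eq:area}, the volume form of $M(N)$ is a constant multiple of $f^{-2n-1}$ times the product volume form of $\C\times P$. Since $f$ is comparable to $|u|^{2/(n+1)}$ at infinity, the volume is finite.

On $M(N)$ we have $L=uI$. By \eqref{eq:integrate}, $W=k\grad\log f$ and $|\dd\log f|^2=2|u|^2$. Thus \eqref{eq:div} gives $\divg\grad\log f=4n+2|u|^2$, and the bounded positive function $v=1/f$ satisfies
\[
 \divg\grad v=-4nv .
\]
The Lipschitz functions $v_\varepsilon=\max(v-\varepsilon,0)$ have compact support, and
\[
 \int|\dd v_\varepsilon|^2=\int g(\dd v_\varepsilon,\dd v)=4n\int v_\varepsilon v .
\]
Their Rayleigh quotients therefore tend to $4n$ as $\varepsilon\to0$. Hence $\Lambda(M(N))=4n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
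Proposition~\ref{prop:models} shows that (iv) implies (i) and (ii), and Proposition~\ref{prop:simple} shows that (i) implies (iii). If (ii) holds, then $\ov{B^a_{jb}}=-\dd\theta^j(Z_a,Z_{\bar b})=0$, and Lemma~\ref{lem:rank} gives (iii).

Assume (iii). Take $u$ and $\vt$ as in Proposition~\ref{prop:ranktwo}, define $f$ by \eqref{eq:wf}, and put $\zeta^j=f^{1/2}\theta^j$. By \eqref{eq:structure}, \eqref{eq:connection} and \eqref{eq:integrate},
\begin{equation}\label{eq:base}
 \dd\zeta^j=\zeta^l\wedge\tilde\omega_l^j,\qquad\text{where }\ \tilde\omega_l^j=\omega_l^j+i\im(\bar u\vt)\,\delta_l^j .
\end{equation}
So the equations $\zeta^j=0$ define a foliation with $3$-dimensional leaves. Since $(\tilde\omega_l^j)$ is skew-Hermitian, flows along the leaves change $(\zeta^j)$ by unitary matrices. Hence the almost Hermitian structure defined by the $\zeta^j$ descends to a local leaf space $N$. Restricting \eqref{eq:base} to a transversal, we see that $N$ is K\"ahler, with Levi-Civita forms $\tilde\omega_l^j$. By \eqref{eq:connection}, $\tilde\omega_j^j=\omega_\alpha^\alpha+ni\eta$. This form is closed, by \eqref{eq:einstein} and $\lambda=2n-2$. Thus $N$ is Ricci-flat.

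Define $\eta_0$ by \eqref{eq:model-eta}. Lemma~\ref{lem:integrate} gives $\dd\eta_0=2\Omega_N$. So, locally, $\eta_0=\dd t+\alpha_N$ for a function $t$ and a primitive $\alpha_N$ of $2\Omega_N$ on $N$. The forms $\eta_0,\dd u,\dd\bar u,\zeta^j,\bar\zeta^j$ are independent. Therefore $u$, $t$ and the projection to $N$ define a local diffeomorphism to $\C\times\R\times N$. It identifies the given structure with the one defined by \eqref{eq:model-eta}--\eqref{eq:model-g}. This proves (iv).

If $\Lambda(M)<8n$, Theorem~\ref{thm:gap} gives (iii). If $n\le3$, then $r+k=n$ with $r,k\ge1$. So $r=1$ or $k=1$, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Apply Theorem~\ref{thm:local} with $n=2,3$. For $n=2$ the base $N$ is a Ricci-flat Riemann surface, and so it is locally $\C$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

Blair \cite{Bl} proved that there are no flat contact metrics in dimension at least $5$, and Olszak \cite{Ol} that in those dimensions a contact metric of constant curvature is Sasakian, of curvature $1$. Both results are local. For integrable CR structures, Theorem~\ref{thm:low} gives a local statement of the same kind for the Einstein condition.

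\begin{corollary}
A contact metric of dimension $5$ or $7$ with integrable CR structure cannot be Ricci-flat or negative Einstein on any open set. The only possible Einstein constants are $4$ and $2$ in dimension $5$, and $6$ and $4$ in dimension $7$. The larger value occurs exactly in the Sasakian case.
\end{corollary}

Theorem~\ref{thm:gap} applies in every dimension to singular spaces, with no assumption on the behaviour of the curvature or of the contact form near the singular set.

\begin{corollary}
Let $M^{2n+1}$, $n\ge2$, be an Einstein contact metric manifold with integrable CR structure. Suppose that $M$ is bi-Lipschitz diffeomorphic to the complement of a closed submanifold of codimension at least $2$ in a compact Riemannian manifold. Then $M$ is Sasakian.
\end{corollary}

\begin{proof}
Logarithmic cut-off functions around the submanifold tend to $1$, and their energies tend to $0$. Hence $\Lambda(M)=0$.
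\end{proof}

When $\rank h=2$, the adapted vector $Z_1$, and with it $u$, is determined up to sign. So $f$ and the transverse metric $g_N$ are invariants of the structure. In particular, for $n\ge3$ the models over non-flat bases are not locally isomorphic to the example of \cite{CM}.

We have not been able to decide whether Theorem~\ref{thm:low} holds in all dimensions. By Theorem~\ref{thm:local}, a counterexample would have dimension at least $9$ and $\Lambda(M)\ge8n$. Its distribution $h(TM)\oplus\R\xi$ would be non-involutive, and every eigenvalue of $h^2|_{\HH}$ would have multiplicity at least $4$. The proof of Lemma~\ref{lem:wronskian} does not extend directly to this case, because in several variables the first-order Wronskian of linearly independent functions can vanish identically.

\end{document}
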